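\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\SW}{\mathit{SW}}

\title{Simultaneous 2nd Price Item Auctions with No-Underbidding:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman and Shabtai showed that equilibria of simultaneous 2nd price auctions achieve $1/2$ of the optimal welfare when bidders do not underbid, and $2/3$ when they do not overbid either. They prove the bound of $2/3$ through the smoothness framework and its extension theorems, with separate arguments for XOS, subadditive and $\alpha$-submodular valuations.

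We give one short argument for all of these cases. The welfare loss is at most the seller's revenue, and it is also at most the bidders' total utility; these two quantities add up to the welfare. The argument treats coarse correlated equilibria and Bayes Nash equilibria with independent valuations together, and gives $2/3$ for all monotone valuations. For $\alpha$-submodular valuations it improves the bound from $\frac{2\alpha}{2+\alpha}$ to $\frac{1+\alpha}{2+\alpha}$, which we show is tight.
\end{abstract}

\section{Introduction}

An easy way to sell $m$ items to $n$ bidders is to hold one second price auction per item, all at the same time. This format is known as the \emph{simultaneous 2nd price auction} (S2PA). A bidder may value bundles in complicated ways, yet she can name only one number per item, and the resulting allocation may be inefficient. The \emph{price of anarchy} (PoA) is the worst-case ratio of equilibrium welfare to optimal welfare. Its analogue for privately known, random valuations is the \emph{Bayesian PoA} (BPoA).

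\paragraph{Background.}
No positive guarantee is possible without some restraint on the bids. The usual one is \emph{no overbidding} (NOB): a bidder's winning bids add up to at most her value for what she wins. Under assumptions of this kind, Christodoulou, Kov\'acs and Schapira~\cite{CKS} proved a bound of $1/2$ for independent XOS valuations. For pure equilibria the same bound holds for subadditive valuations~\cite{BR}, and even for monotone ones~\cite{FKL}. For independent subadditive valuations, a Bayesian bound of $1/4$ appears in~\cite{FFGL}. Recently, Kroll, Sch\"afer and Tsikiridis~\cite[Theorem~5.3]{KST} obtained $1/2$ for coarse correlated equilibria (CCE) with monotone valuations.

\subsection{No Underbidding}

Feldman and Shabtai~\cite{FS} proposed to bound the bids from below as well. Consider the items that a bidder loses but would receive in an optimal allocation. She should bid at least their marginal value, either on each of them (iNUB) or on all of them together (sNUB). Some inefficiency remains, as their examples show. We write two of these examples as one.

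\begin{example}[after {\cite[Example~1.2 and Proposition~5.1]{FS}}]\label{ex:ud}
Let $0<g\le 1$. Two unit-demand bidders compete for items $x,y$, with $v_1(x)=v_2(y)=1+g$ and $v_1(y)=v_2(x)=1$. They bid $b_{1x}=b_{2y}=g$ and $b_{1y}=b_{2x}=2g$.

Bidder~1 wins $y$ and has utility $1-g$. Winning $\{x\}$, $\{x,y\}$ or nothing would give her $1-g$, $1-2g$ or $0$. Bidder~2 is symmetric, so this is a pure Nash equilibrium. Each losing bid equals the marginal value $g$, so iNUB and sNUB hold. The welfare is a $\frac1{1+g}$ fraction of the optimum. For $g=1$ this is $1/2$. For $g=1/2$ it is $2/3$, and then nobody overbids on any set.
\end{example}

The main theorem of~\cite{FS} says that these two ratios are the worst possible: $1/2$ in general, and $2/3$ under NOB in several settings. The proof of the second bound changes with the valuation class and with the information structure.

\medskip
\noindent\textbf{Main Question.} \emph{Is there a single elementary reason for the bound of $2/3$?}

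\subsection{Our Contribution}

We give such a reason, and it applies to every monotone valuation.

\medskip
\noindent\textbf{Theorem [monotone valuations, sNUB and NOB]:}
Under sNUB, the PoA with respect to CCE and the BPoA for arbitrary distributions are at least $1/2$. Under sNUB and NOB, the PoA with respect to CCE and the BPoA for product distributions are at least $2/3$ (see Theorem~\ref{thm:main}). For submodular valuations, iNUB may replace sNUB (see Corollary~\ref{cor:sm}). Both bounds are tight.
\medskip

This contains the three theorems stated in the introduction of~\cite{FS}. Their extension to $\alpha$-submodular valuations comes from the same proof. Table~\ref{tbl} compares the bounds. Throughout, we use the equilibrium notions of~\cite{FS}: NOB is a property of the bids that are played, and a bidder may deviate to any bid. Section~\ref{sec:xos} discusses the variant in which deviations are constrained too. We do not revisit the side results of~\cite{FS}, such as equilibrium existence and XOS valuations under iNUB.

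\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|c|c|}
\hline
\textbf{Conditions} & \textbf{Valuations} & \textbf{Setting} & \cite{FS} & \textbf{Here}\\
\hline
sNUB & monotone & CCE, any prior & $\frac12$ & $\frac12$\\
iNUB & $\alpha$-submodular & CCE, any prior & $\frac{\alpha}{1+\alpha}$ & $\frac{\alpha}{1+\alpha}$\\
\hline
NOB + sNUB & XOS & CCE, product prior & $\frac23$ & $\frac23$\\
 & subadditive & CCE & $\frac23$ (strong NOB) & $\frac23$\\
 & subadditive & product prior & $\frac12$ & $\frac23$\\
 & monotone & CCE, product prior & $\frac12$ & $\frac23$\\
\hline
NOB + iNUB & $\alpha$-submodular & CCE, product prior & $\frac{2\alpha}{2+\alpha}$ & $\frac{1+\alpha}{2+\alpha}$\\
\hline
\end{tabular}
\caption{Welfare guarantees for S2PA. Every entry of the last column is tight. Table~2 of~\cite{FS} also describes its bounds of $1/2$ in the fifth and sixth rows as tight; under the definitions of that paper, the correct value is $2/3$.}
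\label{tbl}
\end{table}

\subsection{Our Techniques}

Let $\SW$ be the welfare, $\OPT$ the optimal welfare and $R$ the revenue. The proof adds two inequalities, both taken in expectation:
\[
\OPT-\SW\le R \qquad\text{and}\qquad \OPT-\SW\le \SW-R .
\]
The first inequality is the revenue guarantee of~\cite{FS}, and the idea of adding it to a bound on utilities is theirs as well. We prove it in one line, in essentially their way. The second inequality is where we simplify. In~\cite{FS} it rests on three deviation arguments: one from~\cite{CKS} for XOS valuations, one from~\cite{BR} for subadditive valuations, and an approximate XOS representation for $\alpha$-submodular valuations. Extension theorems~\cite{R12,ST} then carry the smoothness bounds to random bids and valuations. Two observations replace all of this.

\paragraph{One deviation.}
A bidder who wants a bundle $T$ can bid her value for \emph{all} of $T$ on \emph{each} of its items. Either she wins the bundle, or a single competing bid already covers its value. The closest earlier result is~\cite[Lemma~5.2]{KST}, which shows that bidding on the items of a target bundle works for all monotone valuations. That lemma is stated for a given distribution of bids and with a factor $1-\epsilon$. Our bid depends only on the bundle's value, and satisfies an exact inequality against every bid profile.

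\paragraph{One price vector.}
We price each item at its expected highest bid. A bidder's equilibrium utility is then at least the value of any bundle minus its price. Since this holds for all bundles at once, we can substitute her optimal bundle afterwards, although she does not know which bundle that is. No resampling of valuations and no extension theorem is needed. Such prices were used by Hassidim, Kaplan, Mansour and Nisan~\cite{HKMN}. The inequality is a dual constraint of the configuration linear program, a view of the PoA developed by Thang~\cite{Thang}.

\section{Preliminaries}

\subsection{Auctions}

There are $n\ge2$ bidders and a set $[m]$ of items. Bidder $i$ has a valuation $v_i:2^{[m]}\to\mathbb{R}_+$ that is monotone, with $v_i(\emptyset)=0$. Marginal values are written $v_i(T\mid S)=v_i(S\cup T)-v_i(S)$. For a vector $z\in\mathbb{R}^m$ we write $z(T)=\sum_{j\in T}z_j$.

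Bidder $i$ submits $b_i\in\mathbb{R}_+^m$. Let $h_j$ and $p_j$ be the highest and second highest bids on item $j$. The item goes to a highest bidder at price $p_j$, with ties broken by any rule. Bidder $i$ wins a set $S_i$ and has utility $u_i(\bb,v_i)=v_i(S_i)-p(S_i)$. The welfare is $\SW=\sum_i v_i(S_i)$ and the revenue is $R=p([m])$, so the utilities add up to $\SW-R$. The largest welfare of any allocation is $\OPT$.

\paragraph{Solution concepts.}
We regard the valuations and bids as a random pair $(\vv,\bb)$, with $\E[\OPT]<\infty$.

\begin{definition}[\textbf{Equilibrium}]\label{def:eq}
The pair $(\vv,\bb)$ is an \emph{equilibrium} if, for every bidder $i$, valuation $v_i$ and bid $b_i'\in\mathbb{R}_+^m$,
\[
U_i(v_i):=\E[u_i(\bb,v_i)\mid v_i]\ \ge\ \E[u_i(b_i',\bb_{-i},v_i)\mid v_i].
\]
It is \emph{independent} if, for every $i$, the other bidders' bids $\bb_{-i}$ are independent of $v_i$.
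\end{definition}

A mixed Bayes Nash equilibrium is an equilibrium in this sense, and it is independent if the prior is a product distribution. A CCE is precisely an equilibrium in which $\vv$ is constant, so it is independent too. Bidding zero costs nothing, so every equilibrium has nonnegative expected utilities.

\subsection{Bidding Conditions}

The following conditions are those of~\cite{FS}, except that we allow a factor $\alpha\in(0,1]$ in the last. A random pair satisfies a condition if it does so with probability one.

\begin{definition}[\textbf{NOB, iNUB and sNUB}]
Given $\vv$, a bid profile satisfies
\begin{itemize}
\item \emph{NOB} if $b_i(S_i)\le v_i(S_i)$ for all $i$, and \emph{strong NOB} if $b_i(T)\le v_i(T)$ for all $i$ and $T$;
\item \emph{iNUB} if some optimal allocation $S^*$ has $b_{ij}\ge v_i(j\mid S_i)$ for all $i$ and all $j\in S_i^*\setminus S_i$;
\item \emph{$\alpha$-sNUB} if some optimal allocation $S^*$ has $b_i(S_i^*\setminus S_i)\ge\alpha\, v_i(S_i^*\mid S_i)$ for all $i$.
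\end{itemize}
The condition \emph{sNUB} is the case $\alpha=1$.
\end{definition}

\section{S2PA with Monotone Valuations}

We begin with the deviation.

\begin{lemma}\label{lem:dev}
Fix a bidder $i$ and a set $T$. Let $b_i^T$ bid $v_i(T)$ on each item of $T$ and $0$ elsewhere. For any $\bb_{-i}$, with $t_j=\max_{k\ne i}b_{kj}$,
\[
u_i(b_i^T,\bb_{-i},v_i)\ \ge\ v_i(T)-t(T).
\]
\end{lemma}

\begin{proof}
Any item that she wins outside $T$ is free. If she wins all of $T$, her value is at least $v_i(T)$ and she pays $t(T)$. If she loses some $j\in T$, then $t_j\ge v_i(T)$, so she pays at most $t(T)-t_j\le t(T)-v_i(T)$, and her value is nonnegative.
\end{proof}

\begin{theorem}\label{thm:main}
Consider an S2PA with monotone valuations, and let $(\vv,\bb)$ satisfy $\alpha$-sNUB.
\begin{enumerate}
\item[(a)] If the expected total utility is nonnegative, as in every equilibrium, then $\E[\SW]\ge\frac{\alpha}{1+\alpha}\,\E[\OPT]$.
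\item[(b)] If $(\vv,\bb)$ is an independent equilibrium satisfying NOB, then $\E[\SW]\ge\frac{1+\alpha}{2+\alpha}\,\E[\OPT]$.
\end{enumerate}
In particular, sNUB gives the bounds $1/2$ and $2/3$.
\end{theorem}

\begin{proof}
Let $S^*$ be the optimal allocation given by $\alpha$-sNUB. A losing bid on an item is at most the item's price, so
\[
\alpha\big(v_i(S_i^*)-v_i(S_i)\big)\ \le\ \alpha\, v_i(S_i^*\mid S_i)\ \le\ b_i(S_i^*\setminus S_i)\ \le\ p(S_i^*).
\]
The sets $S_i^*$ are disjoint. Summing over $i$ and taking expectations gives
\begin{equation}\label{eq:seller}
\alpha\,\E[\OPT-\SW]\ \le\ \E[R].
\end{equation}
In case (a) we have $\E[R]\le\E[\SW]$, and the claim follows.

For (b), put $q_j=\E[h_j]$. By NOB, $q([m])=\E[\sum_i b_i(S_i)]\le\E[\SW]$. By independence, the highest bid $t_j$ competing with bidder $i$ satisfies $\E[t_j\mid v_i]=\E[t_j]\le q_j$. The equilibrium condition and Lemma~\ref{lem:dev} therefore give
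\[
v_i(T)\ \le\ U_i(v_i)+q(T)\qquad\text{for all $i$, $v_i$ and $T$.}
\]
For each realization, substitute $T=S_i^*$ and sum over $i$ to get $\OPT\le\sum_i U_i(v_i)+\E[\SW]$. Taking expectations,
\begin{equation}\label{eq:bidders}
\E[\OPT-\SW]\ \le\ \E[\SW-R].
\end{equation}
The sum of \eqref{eq:seller} and \eqref{eq:bidders} is $(1+\alpha)\,\E[\OPT-\SW]\le\E[\SW]$, which is (b).
\end{proof}

For $\alpha=1$, Example~\ref{ex:ud} shows that both parts are tight, already for pure equilibria with unit-demand bidders.

\paragraph{Remark.}
The proof uses $\alpha$-sNUB and NOB only after summing over the bidders and taking expectations. It therefore also covers the in-expectation form of sNUB in~\cite[Appendix~E]{FS}.

\section{S2PA with Submodular Valuations}

A valuation $v$ is \emph{$\alpha$-submodular}~\cite{FS} if $v(j\mid S)\ge\alpha\, v(j\mid T)$ whenever $S\subseteq T$ and $j\notin T$. Submodular valuations are the case $\alpha=1$. As in~\cite{FS}, a telescoping sum takes us from single items to sets.

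\begin{corollary}\label{cor:sm}
For $\alpha$-submodular valuations, both parts of Theorem~\ref{thm:main} hold with iNUB in place of $\alpha$-sNUB.
\end{corollary}

\begin{proof}
Let $S^*$ be given by iNUB, and write $S_i^*\setminus S_i=\{j_1,\dots,j_r\}$. Then $\alpha$-sNUB holds, since
\[
\alpha\, v_i(S_i^*\mid S_i)=\sum_{\ell=1}^r\alpha\, v_i\big(j_\ell\mid S_i\cup\{j_1,\dots,j_{\ell-1}\}\big)\le\sum_{\ell=1}^r v_i(j_\ell\mid S_i)\le b_i(S_i^*\setminus S_i).\qedhere
\]
\end{proof}

Since $1+\alpha\ge2\alpha$, this implies the bounds of~\cite[Corollaries~5.1 and~5.4]{FS}. The next result is not needed to recover their theorems. It shows that the short proof loses nothing for any value of $\alpha$.

\begin{proposition}\label{prop:tight}
For every $\alpha\in(0,1]$, neither bound in Corollary~\ref{cor:sm} can be improved, even for pure Nash equilibria with two bidders.
\end{proposition}

\begin{proof}
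We replace the two items of Example~\ref{ex:ud} by disjoint sets $X,Y$ of $k$ items each. Fix $0<g\le1/\alpha$ and let $c=(1-\alpha)g/k$. For a set $S$ with $x=|S\cap X|/k$ and $y=|S\cap Y|/k$, define
\[
v_1(S)=(1+g)x+y-xy-c\cdot\mathbf{1}[x>0].
\]
An additional item of $Y$ has marginal value $(1-x)/k$. An additional item of $X$ has marginal value $(1+g-y)/k$ if $x>0$ and $(1+\alpha g-y)/k$ if $x=0$; both lie between $\alpha(1+g-y)/k$ and $(1+g-y)/k$. The numbers $1-x$ and $1+g-y$ are nonnegative and do not increase as $S$ grows, so $v_1$ is monotone and $\alpha$-submodular.

Bidder~1 bids $\alpha g/k$ on each item of $X$ and $(1+\alpha)g/k$ on each item of $Y$. Bidder~2 has the same valuation and bids, with $X$ and $Y$ exchanged. Then bidder~1 wins $Y$, with value $1$ and utility $1-\alpha g$. Each of her losing bids equals the item's marginal value, so iNUB holds. A deviation that wins a set $S$ costs her $(1+\alpha)gx+\alpha gy$, and so yields utility at most
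\[
(1-\alpha g)(x+y)-xy\ \le\ (1-\alpha g)(x+y-xy)\ \le\ 1-\alpha g.
\]
By symmetry, the profile is a pure Nash equilibrium.

Its welfare is $2$, whereas $\OPT\ge v_1(X)+v_2(Y)=2(1+g-c)$. The ratio is thus at most $1/(1+g-c)$, which tends to $1/(1+g)$ as $k\to\infty$. Taking $g=1/\alpha$ gives $\frac{\alpha}{1+\alpha}$. Taking $g=1/(1+\alpha)$ gives $\frac{1+\alpha}{2+\alpha}$, and then each bidder's winning bids add up to $1$, so NOB holds.
\end{proof}

\section{S2PA with XOS and Subadditive Valuations}\label{sec:xos}

A valuation is \emph{XOS} if it is a maximum of nonnegative additive valuations, and \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. These classes need no further work. Strong NOB implies NOB, so Theorem~\ref{thm:main}(b) with $\alpha=1$ contains both the Bayesian bound for XOS valuations~\cite[Corollary~6.1]{FS} and the CCE bound for subadditive valuations~\cite[Theorem~7.2]{FS}. Example~\ref{ex:ud} shows that both are tight.

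\paragraph{Remark.}
The deviation in Lemma~\ref{lem:dev} may overbid. The definitions of~\cite{FS} allow this, and the deviation used there for $\alpha$-submodular valuations may overbid as well. Some works, such as~\cite{FFGL}, also forbid overbidding in deviations, which is a different equilibrium notion.

For XOS valuations, and hence for submodular ones, our proof covers that notion too, if $b_i^T$ is replaced by the bid of~\cite{CKS}. Choose a nonnegative additive $a\le v_i$ with $a(T)=v_i(T)$, and bid $a_j$ on each $j\in T$ and $0$ elsewhere. This bid satisfies strong NOB. If it wins a set $W$, its utility is at least
\[
\sum_{j\in W\cap T}(a_j-t_j)\ \ge\ v_i(T)-t(T),
\]
because $a_j\le t_j$ on $T\setminus W$. This is the conclusion of Lemma~\ref{lem:dev}, and the rest of the proof is unchanged. Beyond XOS valuations, we do not claim part~(b) for constrained deviations.

\end{document}
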